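\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Two-component regularity in four dimensions]
{A small-data proof of the two-component regularity criteria
for the 4D Navier--Stokes and MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazaki proved that a strong solution of the Navier--Stokes equations on
$\R^4$ does not blow up while two of its components lie in $L^r_tL^p_x$ with
$3/p+2/r\le 1/2$ and $p>6$, or are small in $L^\infty_tL^6_x$. We give a short
proof. We weight the derivatives so that the critical $\dot H^1$ norm of the
solution is small at one time, and a single differential inequality keeps it
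small. The same inequality covers magnetohydrodynamics, removes the smallness
assumption at the endpoint, and enlarges the range of Yamazaki's gradient
criterion.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\nu,\eta>0$ and consider on $\R^4$ the magnetohydrodynamics (MHD) system
\begin{equation}\label{mhd}
\begin{aligned}
\partial_tu+(u\cdot\nabla)u+\nabla\pi&=\nu\Delta u+(b\cdot\nabla)b,\\
\partial_tb+(u\cdot\nabla)b&=\eta\Delta b+(b\cdot\nabla)u,
\qquad \nabla\cdot u=\nabla\cdot b=0.
\end{aligned}
\end{equation}
The Navier--Stokes equations are the case $b=0$. Throughout, $s>4$,
$0<T<\infty$, and
\[
U=(u,b)\in C([0,T);H^s)\cap L^2_{\rm loc}([0,T);H^{s+1})
\]
solves \eqref{mhd}. We say that $U$ \emph{extends} if it continues to a solution
in $C([0,T'];H^s)\cap L^2(0,T';H^{s+1})$ for some $T'>T$. We write
$\|\cdot\|_p$ for the norm of $L^p(\R^4)$, and $L^rL^p$ for
$L^r(0,T;L^p(\R^4))$.

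\subsection*{Known results}
Yamazaki \cite{Y1} proved that $U$ extends under each of the following
hypotheses. Each listed field may have its own exponents.
\begin{enumerate}
\item[(i)] (Theorems 1.1 and 1.3 of \cite{Y1}, the main result.) Each of
$u_3,u_4,b$ is small in $L^\infty L^6$, or lies in $L^rL^p$ with
$6<p\le\infty$ and $\frac4p+\frac2r\le\frac12+\frac1p$.
\item[(ii)] (Theorems 1.2 and 1.4.) Each of $\nabla u_3,\nabla u_4,\nabla b$ is
small in $L^\infty L^{12/5}$, or lies in $L^rL^p$ with
$\frac4p+\frac2r\le\frac54+\frac1p$ if $\frac{12}5<p\le4$, and
$\frac4p+\frac2r\le1+\frac2p$ if $4<p\le\infty$.
\item[(iii)] (Theorem 1.5.) $b=0$, and each of $\partial_3\pi,\partial_4\pi$
lies in $L^rL^p$ with $\frac{12}7<p<6$ and $\frac4p+\frac2r<\frac83$.
\end{enumerate}
His proof adapts a two-stage scheme from dimension three \cite{KZ,ZP}. I know of
no other proof of (i)--(iii), and of no improvement of these ranges. The later
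papers \cite{Y2,Y3} use a horizontal Biot--Savart law to obtain different
four-dimensional criteria, in scaling-invariant norms. In dimension three, local
energy methods give one-component criteria in the whole subcritical Serrin range
\cite{CW}, and in the critical range with a Lorentz norm in time \cite{WWZ}.

\subsection*{What is new}
The main contribution is a simpler proof of (i). It yields the following
stronger statement at no extra cost.

\begin{theorem}\label{main}
Suppose that each $w\in\W:=\{u_3,u_4,b_1,b_2,b_3,b_4\}$ satisfies one of the
following two conditions, with exponents that may depend on $w$:
\begin{align}
w&\in L^rL^p, & 6&\le p\le\infty, & \frac4p+\frac2r&\le\frac12+\frac1p;
\tag{A}\\
\nabla w&\in L^rL^p, & \frac{12}5&\le p\le\infty, &
\frac4p+\frac2r&\le\frac32+\frac2{5p}. \tag{B}
\end{align}
Then $U$ extends.
\end{theorem}

\begin{corollary}\label{press}
Suppose that $b=0$ and that each of $\partial_3\pi,\partial_4\pi$ lies in some
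$L^rL^p$ with $\frac{12}7\le p\le6$ and $\frac4p+\frac2r\le\frac83$. Then $u$
extends.
\end{corollary}

Condition (A) contains (i), and needs no smallness at $p=6$. Condition (B) needs
no smallness at $p=\frac{12}5$. For every $p>\frac{12}5$ it allows a strictly
larger range of $r$ than (ii), because $\frac54+\frac1p<\frac32+\frac2{5p}$ for
such $p$, and $1+\frac2p<\frac32$ for $p>4$. For example, $L^2L^\infty$ is
replaced by $L^{4/3}L^\infty$. Corollary~\ref{press} is (iii) with all endpoints
included.

The proof in \cite{Y1} first estimates $\partial_1U$ and $\partial_2U$ in terms
of the full $H^1$ and $H^2$ norms. It inserts the time-integrated result into a
second estimate, for $\nabla U$, and untangles the resulting products of time
integrals. This is done in three cases for (i) and in four more for (ii).
Here one weighted estimate replaces both stages and all seven cases. The reason
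it works is that $\dot H^1(\R^4)$ is a critical space, so that a solution which
is small there stays small. We choose weights that make the given solution small
without changing the constant in this small-data estimate.

Apart from local existence, we use only Plancherel's theorem and the
inequalities of H\"older, Young, Sobolev and Gronwall. Troisi's inequality and
the Kato--Ponce commutator estimate, both used in \cite{Y1}, are not needed.

Several ingredients are borrowed. The cancellation in Step~2 is due to Kukavica
and Ziane \cite{KZ} in dimension three. Its four-dimensional form, and the idea
of sorting the cubic terms by whether they contain $u_3$ or $u_4$, are from
\cite{Y1}. We rederive the cancellation in one line. Small-data arguments in
critical spaces go back to Fujita and Kato \cite{FK}, and anisotropic dilations
are familiar from work on slowly varying data \cite{CG}.

\section{Proof of Theorem \ref{main}}

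Replacing $U$ by $\mu^{-1}U(x,t/\mu)$ with $\mu=\min(\nu,\eta)$, we may assume
$\nu,\eta\ge1$. Since $T<\infty$, we may lower each $r$ until equality holds in
the last inequality of (A) or (B). The energy identity gives
\begin{equation}\label{energy}
U\in L^\infty L^2,\qquad X(t):=\|\nabla U(t)\|_2^2\in L^1(0,T).
\end{equation}
Since $s>4$ and $U\in C^1([0,T);H^{s-2})$, the integrations by parts below are
legitimate. A reader interested only in (i) may ignore (B) and the quantity
$J_w$.

\subsection*{Step 1. The weighted norm}
For $0<\e\le1$ put $(a_1,a_2,a_3,a_4)=(\e,\e,\e^2,\e^2)$ and
\[
\nabla_\e=(a_1\partial_1,\dots,a_4\partial_4),\qquad
F(t)=\|\nabla_\e U\|_2^2,\qquad D(t)=\|\nabla\nabla_\e U\|_2^2 .
\]
\emph{All constants below are independent of $\e$ and $t$.} We have
\begin{equation}\label{sob}
\e^4X\le F\le\e^2X,\qquad\qquad \e^3\|\nabla U\|_4^2\le CD .
\end{equation}
The bounds on $F$ are clear. The last bound is Sobolev's inequality
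$\|g\|_4^2\le C\|\nabla g\|_2^2$ for $g(x)=(\nabla U)(a_1x_1,\dots,a_4x_4)$.
Indeed $a_1a_2a_3a_4=\e^6$, so $\|g\|_4^2=\e^{-3}\|\nabla U\|_4^2$ and
$\|\nabla g\|_2^2=\e^{-6}D$.

\subsection*{Step 2. The differential inequality}
We claim that
\begin{equation}\label{key}
\tfrac12F'+D\le C_0F^{1/2}D+C_0\sum_{w\in\W}\min(I_w,J_w),
\end{equation}
where $C_0$ is an absolute constant and
\[
I_w=\e\int|w|\,|\nabla U|\,|\nabla\nabla_\e U|,\qquad
J_w=\e\int|\nabla w|\,|\nabla U|\,|\nabla_\e U| .
\]

Apply $\partial_k$ to \eqref{mhd}, multiply by $a_k^2\partial_kU$, integrate,
and sum over $k$. Since $u$ and $b$ are divergence free, the pressure and the
terms with an undifferentiated $u$ or $b$ drop out. Hence
\begin{equation}\label{cubic}
\begin{split}
\tfrac12F'+D\le\sum_{i,j,k=1}^4a_k^2\int\big(
&-\partial_ku_i\,\partial_iu_j\,\partial_ku_j
 -\partial_ku_i\,\partial_ib_j\,\partial_kb_j\\[-2mm]
&+\partial_kb_i\,\partial_ib_j\,\partial_ku_j
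 +\partial_kb_i\,\partial_iu_j\,\partial_kb_j\big).
\end{split}
\end{equation}
Call a term $c\int\partial_lw\,\partial_mf\,\partial_ng$ \emph{good} if
$w\in\W$, if $f$ and $g$ are components of $U$, and if at least two of the three
numbers $\e a_l,\e a_m,\e a_n$ are $\ge|c|$. Any pair of these three numbers
then contains one that is $\ge|c|$, so
\[
|c\,\partial_mf\,\partial_ng|\le\e|\nabla U|\,|\nabla_\e U|,\qquad
|c\,\partial_l(\partial_mf\,\partial_ng)|\le2\e|\nabla U|\,|\nabla\nabla_\e U|.
\]
Thus a good term is at most $J_w$ in absolute value. Integrating by parts in
$x_l$ shows that it is also at most $2I_w$.

In each term of \eqref{cubic} the derivative $\partial_k$ occurs twice, and
$a_k^2\le\e a_k$. So every term containing a member of $\W$ is good. The only
other terms are
\[
-a_k^2\int\partial_ku_i\,\partial_iu_j\,\partial_ku_j,\qquad i,j\in\{1,2\}.
\]
For $k\in\{3,4\}$ we use $|\e\,\partial_iu_j|\le|\nabla_\e U|$ and \eqref{sob}
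to bound such a term by
\[
\e^3\int|\nabla_\e U|\,|\nabla U|^2\le F^{1/2}\,\e^3\|\nabla U\|_4^2
\le CF^{1/2}D .
\]
For $k\in\{1,2\}$, let $G$ be the $2\times2$ matrix $G_{ki}=\partial_ku_i$. The
Cayley--Hamilton identity $G^2=(\tr G)G-(\det G)\,\mathrm{Id}$ gives
\[
\sum_{i,j,k\le2}\partial_ku_i\,\partial_iu_j\,\partial_ku_j
=\sum_{j,k\le2}(G^2)_{kj}G_{kj}=(\tr G)\,\big(|G|^2-\det G\big),
\]
where $|G|^2=\sum G_{kj}^2$. Here $\tr G=-\partial_3u_3-\partial_4u_4$, the
entries of $G$ involve only $\partial_1$ and $\partial_2$, and the common weight
is $\e^2=\e a_1=\e a_2$. So these terms add up to a sum of good terms. This
proves \eqref{key}.

\subsection*{Step 3. H\"older's inequality}
Consider a time at which $F\le1$. By \eqref{sob},
\[
\e\|\nabla U\|_2\le X^{1/4},\qquad
\e\|\nabla U\|_3\le\big(\|\nabla U\|_2\cdot\e^3\|\nabla U\|_4^2\big)^{1/3}
\le CX^{1/6}D^{1/3}.
\]
Interpolating, for $0\le\theta\le1$ and $\frac1q=\frac12-\frac\theta6$ we get
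\[
\e\|\nabla U\|_q\le CX^{\alpha}D^{\theta/3},\qquad
\alpha=\tfrac14-\tfrac\theta{12}.
\]

If $w$ satisfies (A), take $\theta=\frac6p$. Then $\frac1r=\frac{1-\theta}4$
and $\frac1p+\frac1q=\frac12$, so
\[
I_w\le\|w\|_p\cdot\e\|\nabla U\|_q\cdot D^{1/2}
\le C\|w\|_p\,X^\alpha D^{\frac12+\frac\theta3}.
\]

If $w$ satisfies (B), take $\theta=\frac{12}{5p}$ and
$\frac1\sigma=\frac12-\frac\theta4$. Then $\frac1r=\frac{3(1-\theta)}4$ and
$\frac1p+\frac1q+\frac1\sigma=1$. Sobolev's inequality and $F\le1$ give
$\|\nabla_\e U\|_\sigma\le\|\nabla_\e U\|_2^{1-\theta}\|\nabla_\e U\|_4^\theta
\le CD^{\theta/2}$, so
\[
J_w\le\|\nabla w\|_p\cdot\e\|\nabla U\|_q\cdot\|\nabla_\e U\|_\sigma
\le C\|\nabla w\|_p\,X^\alpha D^{\frac{5\theta}6}.
\]

Both bounds have the form $hX^\alpha D^\beta$, where $h\in L^r(0,T)$ does not
depend on $\e$, $0\le\beta\le\frac56$, and $\frac1r+\alpha+\beta=1$. For any
$\kappa>0$, Young's inequality gives
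\[
hX^\alpha D^\beta\le\kappa D+C_\kappa(hX^\alpha)^{1/(1-\beta)} .
\]
The last term is in $L^1(0,T)$ by H\"older's inequality, because
$X\in L^1(0,T)$ and $\frac1r+\alpha=1-\beta$. This includes the case $r=\infty$.

Take $\kappa=1/(24C_0)$, and fix $\delta\in(0,1]$ with
$C_0\delta^{1/2}\le\frac14$. Since the sum in \eqref{key} has six terms, we
obtain
\begin{equation}\label{ode}
F'(t)+D(t)\le\Gamma(t)\qquad\text{whenever }F(t)\le\delta,
\end{equation}
where $0\le\Gamma\in L^1(0,T)$ and \emph{neither $\Gamma$ nor $\delta$ depends
on $\e$}.

\subsection*{Step 4. The weighted norm stays small}
First choose $t_0<T$ with $\int_{t_0}^T\Gamma<\delta/2$. Then choose $\e$ so
small that $F(t_0)\le\e^2X(t_0)<\delta/2$. As long as $F\le\delta$ on
$[t_0,t]$, inequality \eqref{ode} gives
\[
F(t)+\int_{t_0}^tD\le F(t_0)+\int_{t_0}^T\Gamma<\delta .
\]
By continuity $F$ never reaches $\delta$, so this bound holds for all
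$t\in[t_0,T)$. Now $\e$ is fixed and $|\nabla_\e f|\ge\e^2|\nabla f|$. Together
with \eqref{energy} and the regularity of $U$ on $[0,t_0]$, this gives
\begin{equation}\label{H1}
U\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\subset L^4(0,T;H^{3/2}).
\end{equation}

\subsection*{Step 5. Continuation}
It is classical that \eqref{H1} prevents blow-up, since it puts $U$ in the
Serrin class $L^4L^8$. We include a proof for completeness. Let
$\Lambda=(1-\Delta)^{1/2}$, with symbol $\langle\xi\rangle$, and define $V$ by
$\widehat V=|\widehat U|$. Use
$\langle\xi\rangle^s\le C\langle\xi-\zeta\rangle^s+C\langle\zeta\rangle^s$,
Plancherel's theorem, and the embeddings $H^{3/2}\subset L^8$ and
$H^{1/2}\subset L^{8/3}$ to get
\[
\|U\otimes U\|_{H^s}\le C\|V\Lambda^sV\|_2\le C\|V\|_8\|\Lambda^sV\|_{8/3}
\le C\|U\|_{H^{3/2}}\|U\|_{H^s}^{1/2}\|U\|_{H^{s+1}}^{1/2}.
\]
The nonlinear terms of \eqref{mhd} are sums of first derivatives of entries of
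$U\otimes U$. The $H^s$ energy estimate is therefore
\[
\tfrac12\tfrac{d}{dt}\|U\|_{H^s}^2+\|U\|_{H^{s+1}}^2
\le\|U\|_{H^s}^2+C\|U\|_{H^{3/2}}\|U\|_{H^s}^{1/2}\|U\|_{H^{s+1}}^{3/2}.
\]
By Young's inequality,
$\frac d{dt}\|U\|_{H^s}^2\le C(1+\|U\|_{H^{3/2}}^4)\|U\|_{H^s}^2$. By \eqref{H1}
and Gronwall's inequality, $\|U\|_{H^s}$ is bounded on $[0,T)$.

Finally we use the standard local theory, as \cite{Y1} does: divergence-free data
in $H^s(\R^4)$ generate a unique solution in
$C([0,\tau];H^s)\cap L^2(0,\tau;H^{s+1})$, where $\tau>0$ depends only on
$s,\nu,\eta$ and an upper bound for the $H^s$ norm of the data. (This is Picard
iteration, using that $H^s$ is an algebra and that
$\|\nabla e^{t\Delta}f\|_{H^s}\le Ct^{-1/2}\|f\|_{H^s}$.) Restarting from a time
close to $T$ extends $U$. \qed

\section{Proof of Corollary \ref{press}}

We follow \cite[Section 5]{Y1}, except that Theorem~\ref{main} lets us work in
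$L^6$ itself. Fix $i\in\{3,4\}$ and lower $r$ until $\frac4p+\frac2r=\frac83$.
Write $\frac1p=\frac16+\frac{5\theta}{12}$ with $0\le\theta\le1$, so that
$\frac1r=1-\frac{5\theta}6$. Multiply the equation for $u_i$ by $u_i^5$ and put
$z=u_i^3$. H\"older's inequality gives
\[
\tfrac16\tfrac d{dt}\|z\|_2^2+\tfrac{5\nu}9\|\nabla z\|_2^2
=-\int u_i^5\,\partial_i\pi
\le\|\partial_i\pi\|_p\,\|z\|_2^{5(1-\theta)/3}\,\|z\|_4^{5\theta/3}.
\]
By $\|z\|_4\le C\|\nabla z\|_2$ and Young's inequality,
\[
\tfrac d{dt}\|z\|_2^2
\le C\|\partial_i\pi\|_p^r\,\big(\|z\|_2^2\big)^{\frac{5-5\theta}{6-5\theta}}
\le C\|\partial_i\pi\|_p^r\,\big(1+\|z\|_2^2\big).
\]
Gronwall's inequality shows that $\|u_i\|_6^6=\|z\|_2^2$ is bounded on $[0,T)$.
So $u_3$ and $u_4$ satisfy (A) with $(p,r)=(6,\infty)$, and Theorem~\ref{main}
applies. \qed

\begin{thebibliography}{9}

\bibitem{CW} D. Chae and J. Wolf, \emph{On the Serrin-type condition on one
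velocity component for the Navier--Stokes equations}, arXiv:1911.02699.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, \emph{Large, global solutions to the
Navier--Stokes equations, slowly varying in one direction}, Trans. Amer. Math.
Soc. \textbf{362} (2010), 2859--2873.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value
problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{KZ} I. Kukavica and M. Ziane, \emph{One component regularity for the
Navier--Stokes equations}, Nonlinearity \textbf{19} (2006), 453--469.

\bibitem{WWZ} W. Wang, D. Wu and Z. Zhang, \emph{Scaling invariant Serrin
criterion via one velocity component for the Navier--Stokes equations},
arXiv:2005.11906.

\bibitem{Y1} K. Yamazaki, \emph{Regularity criterion of the 4D Navier--Stokes
equations involving two velocity field components}, arXiv:1407.7329.

\bibitem{Y2} K. Yamazaki, \emph{Horizontal Biot--Savart law in general dimension
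and an application to the 4D magneto-hydrodynamics}, Differential Integral
Equations \textbf{31} (2018), 301--328.

\bibitem{Y3} K. Yamazaki, \emph{On the Navier--Stokes equations in
scaling-invariant spaces in any dimension}, Rev. Mat. Iberoam. \textbf{34}
(2018), 1515--1540.

\bibitem{ZP} Y. Zhou and M. Pokorn\'y, \emph{On the regularity of the solutions
of the Navier--Stokes equations via one velocity component}, Nonlinearity
\textbf{23} (2010), 1097--1107.

\end{thebibliography}

\end{document}
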